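\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Cinf}{\BC_\infty}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mm}{\mathsf{m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Sharp height bounds for isogenous Drinfeld modules}
\author{Claude}
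\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an isogeny $f$ of Drinfeld $\BF_q[t]$-modules of rank $r$ raises the graded height by at most $\frac1r\log\deg f+\frac{r-1}{r}\log(1+h)+O(1)$. One may always take for $h$ the height of the target. Outside a hypersurface depending only on the type of the kernel, one may take the height of the source. We construct isogenies attaining this bound.
\end{abstract}

\maketitle

\section{Introduction}

An isogeny $f$ of elliptic curves over a number field changes the Faltings height by at most $\frac12\log\deg f$ \cite{Falt,Ray}. From this, Pazuki \cite{Paz} derived estimates for the Weil height of the $j$-invariant. For Drinfeld modules of rank $r$, Taguchi \cite{Tag} defined a height which grows by at most $\frac1r\log\deg f$ under an isogeny $f:\phi\to\phi'$. From now on, logarithms are in base $q$.

The graded height $h_G$, which is read directly from the coefficients, was studied by Breuer, Pazuki and Razafinjatovo. If $\ker f\subset\phi[N]$, then \cite[Theorem 3.1]{BPR} gives
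\begin{equation}\label{old1}
|h_G(\phi')-h_G(\phi)|\leq \deg N+\frac{q}{q-1}-\frac{q^r}{q^r-1}.
\end{equation}
In rank two, where $h(j)=(q^2-1)h_G(\phi)$, it also gives
\begin{equation}\label{old2}
h(j')-h(j)\leq\frac{q^2-1}{2}\log\deg f+\frac{q^2-1}{2}\log\Big(1+\frac1q h(j')\Big)+q.
\end{equation}
To our knowledge these are still the best general bounds; see \cite[Theorem 5.22]{Survey}. Later work treats CM modules \cite{Ran}, averages over Hecke correspondences in rank two \cite{BPRan}, and parallelograms of isogenies \cite{BGP}.

Two losses are visible. For a cyclic isogeny, the main term of (\ref{old1}) is $r$ times that of Taguchi. In (\ref{old2}), the middle term can be of size $\log\log\deg f$ even when $h(j)$ is bounded. We first extend (\ref{old2}) to every rank, which removes the first loss. We then prove that
\begin{equation}\label{new}
h_G(\phi')-h_G(\phi)\leq\frac1r\log\deg f+\frac{r-1}{r}\log\big(1+h_G(\phi)\big)+C(q,r)
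\end{equation}
for all $\phi$ outside a hypersurface which depends only on the isomorphism class of $\ker f$. In rank two, this removes the second loss for all but finitely many $j$ at each level. We also give a version valid for every $\phi$, with an explicit extra term. Finally, we show that (\ref{new}) is optimal up to the constant, already in bounded height, and that equality occurs in (\ref{old1}).

The proof of (\ref{new}) uses an auxiliary modular form, built by the box principle, which is small wherever $\phi'$ is close to the boundary of the moduli space. This is a quantitative variant of the variational argument of Szpiro, Ullmo and Zhang \cite{SUZ}, uniform in the level. The extremal isogenies come from complete intersection curves on a model of a Drinfeld modular variety.

Section \ref{sec:heights} fixes notation and Section \ref{sec:main} contains the statements. Section \ref{sec:local} collects local estimates and their direct consequences. The auxiliary form is constructed and applied in Section \ref{sec:analytic}, and optimality is proved in Section \ref{sec:opt}.

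\section{Heights of Drinfeld modules}\label{sec:heights}

\subsection{Places}
Put $A=\BF_q[t]$ and $F=\BF_q(t)$, of characteristic $p$. We normalize absolute values by $|t|_\infty=q$ and $|P|_P=q^{-\deg P}$ for monic irreducible $P\in A$. In the expressions $|P|$ and $|o(\lambda)|$ below, the absolute value is always the one at $\infty$. For a place $v$ of a finite extension $K/F$, we let $|\cdot|_v$ extend one of these absolute values and put $d_v=[K_v:F_v]/[K:F]$. The $d_v$ above a given place of $F$ add up to $1$, and $\sum_v d_v\log|x|_v=0$ for $x\in K^*$. We write $\BC_v$ for a completed algebraic closure of $F_v$, and $x^+=\max(x,0)$.

Fix $r\geq2$, and put $w_i=q^i-1$ and
\[
c_0=\frac{q}{q-1}-\frac{q^r}{q^r-1}=\frac1{w_1}-\frac1{w_r}<1,\qquad
c_1=\frac{q^r-1}{q+q^2+\cdots+q^{r-1}}\leq q .
\]
The letter $C$ denotes positive constants depending only on $q$ and $r$, which may change from line to line.

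\subsection{The graded height}
Our Drinfeld modules have rank $r$ and generic characteristic, so $\phi_t(X)=tX+g_1X^q+\cdots+g_rX^{q^r}$ with $g_r\neq0$. Set
\[
\gamma_v(\phi)=\max_{i}\frac{\log|g_i|_v}{w_i},\qquad y_v(\phi)=\gamma_v(\phi)-\frac{\log|g_r|_v}{w_r}\geq0 .
\]
The graded height of \cite{BPR} is
\[
h_G(\phi)=\sum_v d_v\gamma_v(\phi)=\sum_v d_vy_v(\phi).
\]
It is invariant under isomorphism and under Galois conjugation.

Polynomials in $g_1,\ldots,g_r$ are graded by $\wt g_i=w_i$. In analogy with \cite{AD}, the \emph{obstruction index} $\delta(\phi)$ is the least weight of a non-zero homogeneous polynomial, with coefficients in the perfect closure of $F$, which vanishes at $\phi$. If $r=2$ and $j\neq0$, then $\delta(\phi)=(q^2-1)[F(j):F]_{\mathrm{sep}}$.

\subsection{Isogenies}
Let $f:\phi\to\phi'$ be an isogeny with $\ker f\subset\phi[N]$, where $N\in A$ is monic. After replacing $\phi'$ by an isomorphic module, we always assume that
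\[
f(X)=X\prod_{0\neq\alpha\in\ker f}(1-X/\alpha)=X+\sum_{i\geq1}f_iX^{q^i}.
\]
Quantities attached to $\phi'$ carry a prime, and we put
\[
n=\frac1r\log\deg f,\qquad \rho_v=\gamma_v(\phi')-\gamma_v(\phi).
\]
Let $\psi$ be the number of submodules of $\phi[N]$ isomorphic to $\ker f$. If $\phi$ is defined over a finite extension $K/F$, we define $I\in[1,\psi]$ by the condition that $\ker f$ has exactly $\psi/I$ conjugates over $K$.

\section{Main results}\label{sec:main}

\begin{thm}\label{main}
Let $f:\phi\to\phi'$ be an isogeny of rank $r$ Drinfeld modules over $\bar F$ with $\ker f\subset\phi[N]$, and put
\[
\Delta=h_G(\phi')-h_G(\phi)-\frac1r\log\deg f .
\]
\begin{enumerate}
\item[1.] We have
\[
\Delta\leq\frac{r-1}{r}\log\big(1+c_1h_G(\phi')\big)+c_0 .
\]
\item[2.] We have
\[
\Delta\leq\frac{r-1}{r}\log\Big(1+h_G(\phi)+\min\Big\{1,\frac{I}{\delta(\phi)}\Big\}\deg N\Big)+C .
\]
\item[3.] There is a non-zero homogeneous $Z_Q\in F[g_1,\ldots,g_r]$, depending only on the isomorphism class $Q$ of $\ker f$, such that $Z_Q(\phi)\neq0$ implies
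\[
\Delta\leq\frac{r-1}{r}\log\big(1+h_G(\phi)\big)+C .
\]
\item[4.] We have $\Delta\leq\frac1r\log I+3$.
\end{enumerate}
\end{thm}

For $r=2$, Part 1 is exactly (\ref{old2}). For $r=2$, cyclic kernel and $I=1$, a more precise main term than that of Part 4 follows from \cite[Theorem 1.2]{BPRan}.

Every isogeny is the composite of some $\phi_a$ with an isogeny whose kernel is generated by $r-1$ elements. So it is for such kernels that one should ask about optimality. Put
\[
\ell(N)=\sum_{P\mid N}\frac{(\deg P)^2}{|P|}.
\]
This is $O(\log^2(2+\deg N))$, and it is at most $9/8$ when $N$ is a prime power.

\begin{thm}\label{sharp}
Let $Q=A/N_1\times\cdots\times A/N_r$, where $1=N_r\mid\cdots\mid N_1=N$ are monic and $N\neq1$.
\begin{enumerate}
\item[1.] There is an isogeny over $\bar F$ with kernel isomorphic to $Q$ such that
\[
h_G(\phi')-h_G(\phi)=\deg N+c_0 .
\]
\item[2.] Let $H\geq C$, and let $Z\in F[g_1,\ldots,g_r]$ be non-zero and homogeneous. There is an isogeny $f$ over $\bar F$ with kernel isomorphic to $Q$ such that $Z(\phi)\neq0$, $h_G(\phi)\leq H$ and
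\[
h_G(\phi')-h_G(\phi)\geq\min\Big\{\deg N-\ell(N),\ \frac1r\log\deg f+\frac{r-1}{r}\log H\Big\}-C .
\]
\end{enumerate}
\end{thm}

Together with (\ref{old1}), the two theorems give the following.

\begin{cor}
Let $Q$ and $H$ be as in Theorem \ref{sharp}. Suppose that $N$ is a prime power, or that $\frac1r\log\#Q+\frac{r-1}r\log H\leq\deg N-\ell(N)$. Then
\[
\sup\big(h_G(\phi')-h_G(\phi)\big)=\min\Big\{\deg N,\ \frac1r\log\#Q+\frac{r-1}{r}\log H\Big\}+O_{q,r}(1),
\]
where the supremum runs over isogenies with $\ker f\cong Q$, $h_G(\phi)\leq H$ and $Z_Q(\phi)\neq0$. If $H\geq\deg N$, the condition $Z_Q(\phi)\neq0$ may be dropped.
\end{cor}

For a fixed $\phi$ without extra endomorphisms, no exceptions are needed.

\begin{cor}
If $\mathrm{End}_{\bar F}(\phi)=A$, then $h_G(\phi')\leq\frac1r\log\deg f+O_\phi(1)$ for all isogenies $f:\phi\to\phi'$.
\end{cor}

\begin{proof}
By \cite{PR}, the adelic Galois image of $\phi$ has finite index in $\GL_r(\hat A)$. This index bounds $I$, so Part 4 of Theorem \ref{main} applies.
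\end{proof}

\begin{rem}
We have not been able to decide whether (\ref{new}) holds for all isogenies without exception. By Part 2 of Theorem \ref{main}, it holds whenever $h_G(\phi)\geq\deg N$ or $\delta(\phi)\geq I\deg N$. In the remaining cases it fails by at most $\frac{r-1}r\log(1+\deg N)$.
\end{rem}

\section{Lattices and local heights}\label{sec:local}

In the local statements of this section we work over a complete, algebraically closed valued extension $\BL$ of $F_v$, and drop the index $v$. For a non-zero $\BF_q$-linear polynomial or entire series $u=\sum u_iX^{q^i}$, put $V_u(x)=\max_i(\log|u_i|+q^ix)$. This is an increasing bijection of $\mathbb{R}$, and $V_{u\circ u'}=V_u\circ V_{u'}$. If $u_0=1$, then
\begin{equation}\label{jensen}
V_u(x)=x+\sum_{\alpha\neq0,\ u(\alpha)=0}(x-\log|\alpha|)^+ .
\end{equation}

\subsection{Finite places}
The next lemma is the local content of Taguchi's isogeny lemma; compare \cite[\S4]{BGP}.

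\begin{lem}\label{finite}
Let $v$ be finite. Then $\rho\leq0$, with equality if and only if $\log|\alpha|\geq-\gamma(\phi)$ for all non-zero $\alpha\in\ker f$. Equality holds if $v\nmid N$.
\end{lem}

\begin{proof}
As $|t|\leq1$, we have $V_{\phi_t}(x)\leq x$ exactly when $x\leq-\gamma(\phi)$. So $V_{\phi'_t}\circ V_f=V_f\circ V_{\phi_t}$ gives $-\gamma(\phi')=V_f(-\gamma(\phi))$, and the first claim follows from (\ref{jensen}). For the second, rescale so that $\gamma(\phi)=0$. Then $\phi_N$ is integral with unit linear coefficient, so its non-zero roots satisfy $|\alpha|\geq1$.
\end{proof}

\subsection{Infinite places}
Let $\Lambda$ be the lattice of $\phi$ and $e$ its exponential. Choose a successive minimum basis $\omega_1,\ldots,\omega_r$, numbered so that the $a_i=\log|\omega_i|$ are \emph{increasing}. It is orthogonal: $|\sum x_i\omega_i|=\max|x_i\omega_i|$ for $x_i\in F_\infty$ \cite[Lemma 4.2]{Tag}. Put
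\[
\sigma=\frac1r\sum_{i=1}^r(a_i-a_1)\geq0,\qquad \beta(k)=\int_0^kq^{\lfloor x\rfloor}\,dx .
\]
The function $\beta$ interpolates the convex function $(q^k-1)/(q-1)$ linearly between integers. Hence
\begin{equation}\label{beta}
q^k-1\leq(q-1)\beta(k)\leq q^{k+1}-1\qquad(k\geq0).
\end{equation}
Computations like those in Part 1 below appear in \cite{ChL,Gek}, and Part 2 is \cite[Lemma 5.3]{BPR}.

\begin{lem}\label{infinite}
Let $v$ be infinite.
\begin{enumerate}
\item[1.] The non-zero roots of $\phi_t$ consist, for $i=1,\ldots,r$, of $q^i-q^{i-1}$ points with $\log|\alpha|=V_e(a_i-1)$. Moreover $V_e(a_i-1)\geq a_1-1+\beta(a_i-a_1)$, with equality for $i\leq2$.
\item[2.] We have $1+1/w_r\leq\gamma(\phi)+a_1\leq1+1/w_1$.
\item[3.] We have $\sigma\leq\frac{r-1}{r}\log(1+c_1y(\phi))$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots are the $e(z)$ with $z=\sum x_i\omega_i/t$ and $x_i\in\BF_q$. By orthogonality $|z-\lambda|=\max(|z|,|\lambda|)$ for $\lambda\in\Lambda$, so $\log|e(z)|=V_e(\log|z|)$. The right slope of $V_e$ at $a_1-1+x$ is the number of $\lambda\in\Lambda$ with $\log|\lambda|\leq a_1-1+x$. For $x\geq0$, exactly $q^{\lfloor x\rfloor}$ of these lie in $A\omega_1$, and there are no others if $x\leq a_2-a_1$. This proves Part 1.

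The smallest non-zero roots have $\log|\alpha|=a_1-1$. The Newton polygon therefore gives
\begin{equation}\label{first}
\max_i\frac{\log|g_i|-1}{w_i}=1-a_1,
\end{equation}
whence Part 2.

Finally $\log|g_r|=1-\sum_{\alpha}\log|\alpha|$, the sum being over the non-zero roots. Parts 1 and 2 and (\ref{beta}) give
\[
w_ry(\phi)\geq\sum_{\alpha}\big(\log|\alpha|-a_1+1\big)\geq\sum_{i=2}^rq^{i-1}\big(q^{a_i-a_1}-1\big).
\]
By Chebyshev's sum inequality and the AM-GM inequality, the last sum is at least $(q+\cdots+q^{r-1})(q^{r\sigma/(r-1)}-1)$. This is Part 3.
\end{proof}

The isogeny $f$ corresponds to inclusions $\Lambda\subset\Lambda'\subset N^{-1}\Lambda$ with $\Lambda'/\Lambda\cong\ker f$. The index is the ratio of the covolumes \cite[Lemma 4.1]{BPR}, that is, $\sum(a_i-a_i')=rn$. Thus
\begin{equation}\label{rho}
a_1-a_1'=n+\sigma'-\sigma,\qquad |\rho-(a_1-a_1')|\leq c_0 .
\end{equation}

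\subsection{Random sublattices}
We need a discrete form of Siegel's mean value formula. Let $L$ be a lattice and $Q$ a finite quotient of $A^r$. Choose $M\subset L$ uniformly among the sublattices with $L/M\cong Q$. For primitive $\lambda\in L$, let $o(\lambda)$ be the monic generator of $\{b\in A:b\lambda\in M\}$. The shortest non-zero vectors of $M$ are among the $o(\lambda)\lambda$.

\begin{lem}\label{random}
Let $\Sigma$ be a set of primitive vectors of $L$ and $c$ a real number. Assume that for every real $x$, at most $q^{r(x+1-c)}$ elements of $\Sigma$ have $\log|\lambda|\leq x$. Then, for all $z$,
\[
\Prob\Big(\min_{\lambda\in\Sigma}\log|o(\lambda)\lambda|\leq c+\frac1r\log\#Q-z\Big)\leq q^{r(1-z)} .
\]
With $a_i$ and $\omega_i$ referring to $L$, the assumption holds in the following cases.
\begin{enumerate}
\item[(a)] $\Sigma$ is the set of all primitive vectors, and $c=a_1$.
\item[(b)] $a_2=\cdots=a_r$, $\Sigma$ is the set of primitive vectors outside $A\omega_1$, and $c=\frac1r\sum a_i$.
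\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat L^*$ be the set of unimodular vectors in $\hat L=L\otimes\hat A$. It has positive Haar measure, and the primitive vectors are dense in it. The group $\GL(L)$ is transitive on primitive vectors and on the sublattices $M$. So the law of $o(\lambda)$ does not depend on $\lambda$, and it is also the law obtained by fixing $M$ and taking $\lambda$ uniformly in $\hat L^*$.

For fixed $M$, the set $\hat M^*$ is the disjoint union over monic $b$ of the sets $b\cdot\{\lambda\in\hat L^*:o(\lambda)=b\}$. Its measure is $1/\#Q$ times that of $\hat L^*$. Hence $\BE\,|o(\lambda)|^{-r}=1/\#Q$. The expected number of $\lambda\in\Sigma$ with $\log|o(\lambda)\lambda|\leq x$ is therefore at most
\[
\sum_b\Prob(o(\lambda)=b)\,q^{r(x-\deg b+1-c)}=q^{r(x+1-c)}/\#Q .
\]
This proves the bound. Cases (a) and (b) follow because $L$ has $\prod_iq^{(\lfloor x-a_i\rfloor+1)^+}$ vectors with $\log|\lambda|\leq x$, and none of them lies in $\Sigma$ if $x<a_1$, respectively $x<a_r$.
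\end{proof}

Now fix $\phi$ and choose $\ker f$ uniformly among the $\psi$ submodules of a given type. Apply case (a) to $L=\Lambda$ and $M=N\Lambda'$, whose index is $q^{r(\deg N-n)}$. By (\ref{rho}) we obtain
\begin{equation}\label{tail}
\Prob(\rho\geq n+c_0+z)\leq q^{r(1-z)} .
\end{equation}

\subsection{Proof of Theorem \ref{main}, Parts 1 and 4}
By Lemma \ref{finite}, (\ref{rho}) and Lemma \ref{infinite},
\begin{equation}\label{basic}
\Delta\leq\sum_{v\mid\infty}d_v(\rho_v-n)\leq c_0+\frac{r-1}{r}\sum_{v\mid\infty}d_v\log\big(1+c_1y_v(\phi')\big).
\end{equation}
Part 1 follows by concavity, since $\sum_{v\mid\infty}d_vy_v(\phi')\leq h_G(\phi')$.

The $\psi/I$ conjugates of $\ker f$ all give the same $\Delta$. Work over a field containing $\phi[N]$ and average the first inequality of (\ref{basic}) over these conjugates. By (\ref{tail}),
\[
\Delta\leq c_0+\int_0^\infty\min\big(1,Iq^{r(1-z)}\big)\,dz=c_0+1+\frac1r\log I+\frac1{r\ln q}.
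\]
This gives Part 4. \qed

\section{Analytic estimates}\label{sec:analytic}

\subsection{Modular forms}
Fix the type $Q$ of the kernel. We may take $N$ to be its exponent. Let $S=F[g_1,\ldots,g_r]$ and $U=\mathrm{Spec}\,S[1/g_r]$. Let $Y\to U$ be the finite \'etale cover of degree $\psi$ which parametrizes pairs $(\phi,\ker f)$ with $\ker f\cong Q$. By the theory of elementary divisors, $Y(\Cinf)$ is an image of the cone over Drinfeld's period domain, which is connected \cite{Dr}. So the smooth variety $Y$ is geometrically irreducible.

Let $R$ be the integral closure of $S$ in $F(Y)$. It is finite over $S$, and rescaling $\phi$ grades it by weights divisible by $q-1$. We call its homogeneous elements \emph{forms}. The inverses of the non-zero roots of $\phi_N$ are integral over $S$, so $f_i$ and $g_i'$ are forms of weight $w_i$.

The map $(\phi,\ker f)\mapsto(\phi',f(\phi[N]))$ identifies $Y$ with the cover of type $(A/N)^r/Q$, because applying it twice is a rescaling by $N$. Thus $(\phi,\ker f)\mapsto\phi'$ is also finite \'etale of degree $\psi$, and $R$ is also the integral closure of $S'=F[g_1',\ldots,g_r']$.

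A form $s$ is \emph{integral} if it is integral over $A[g_1,\ldots,g_r]$. Then $\log|s|_v\leq\wt(s)\gamma_v(\phi)$ at every finite place. Any form becomes integral after multiplication by a non-zero element of $A$. On $Y(\Cinf)$, any form satisfies $\log|s|\leq\wt(s)\gamma(\phi)+O_s(1)$, and likewise with $\phi'$ in place of $\phi$.

\begin{prop}\label{aux}
For every real $H\geq1$ there is a non-zero integral form $s$, of weight $k>0$, such that on $Y(\Cinf)$
\[
\frac1k\log|s|\leq\gamma(\phi')-n-\frac H2\log\Big(1+\frac{y(\phi')}H\Big)+CH .
\]
\end{prop}

\begin{proof}
Write $\gamma,y,\gamma',y'$ for the functions attached to $\phi$ and $\phi'$. Choose integral forms $b_1,\ldots,b_\psi$ which are a basis of $F(Y)$ over $\mathrm{Frac}\,S$. Choose forms $b_1^*,\ldots,b_\psi^*$ which are a basis over $\mathrm{Frac}\,S'$. Write the trace-dual of the latter basis as $(b_l'/D)$, where $D\in S'$ is an integral form and the $b_l'$ are forms in $g_r'R$. Then
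\begin{equation}\label{dual}
\log|b_l'|\leq\wt(b_l')\gamma'-w_ry'+O_Q(1).
\end{equation}

Let $T$ be a positive integer, and let $m$ be a multiple of $q-1$ which is large in terms of these forms. Consider the $\BF_q$-space of forms of weight $m$
\[
s_0=\sum_{l,\nu}c_{l,\nu}\,b_l\,g_1^{\nu_1}\cdots g_r^{\nu_r},\qquad c_{l,\nu}\in A,\quad\deg c_{l,\nu}<Tm,\quad w_r\nu_r\geq m/2 .
\]
The exponents $\nu_2,\ldots,\nu_r$ can be chosen freely in ranges of length at least $m/C$, and they determine $\nu_1$. So this space has dimension at least $T\psi m^r/C$.

Each $s_0$ satisfies $\log|s_0|\leq m(T+\gamma-y/2)+O_Q(1)$. By (\ref{rho}) and Lemma \ref{infinite},
\[
\gamma\leq\gamma'-n+\sigma+c_0\leq\gamma'-n+y/2+C .
\]
Hence $\log|s_0|\leq m(\gamma'+T-n+C)$.

Put $P_l=\mathrm{Tr}(s_0b_l^*)\in S'$, which is homogeneous of weight at most $2m$. We have $Ds_0=\sum_lP_lb_l'$. The Gauss norm of $P_l$ is its supremum over the points with $|g_1'|=\cdots=|g_r'|=1$. So the coefficients of $P_l$, which lie in $F$, have degree at most $B=m(T-n+C)$.

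For a multi-index $\nu$ put $x_\nu=w_r(\nu_r+1)/m$. We require that, for all $l$ and $\nu$, the coefficient of $g'^\nu$ in $P_l$ have degree at most
\[
B-mH\log^+(1/x_\nu).
\]
By expanding in $F_\infty$, we see that each pair $(l,\nu)$ imposes at most $1+mH\log^+(1/x_\nu)$ linear conditions over $\BF_q$ on $s_0$. For given $l$ and $\nu_r$ there are at most $Cm^{r-2}$ monomials. Moreover
\[
\sum_{\nu_r\geq0}\log^+(1/x_\nu)\leq\frac m{w_r}\int_0^1\log(1/x)\,dx\leq Cm .
\]
So there are at most $CH\psi m^r$ conditions in all. For a suitable $T\leq CH$, they have a solution $s_0\neq0$.

Let $s=Ds_0$, an integral form of weight $k=m+O_Q(1)\leq2m$. By (\ref{dual}),
\[
\log|s|\leq k\gamma'+B-m\min_\nu\big(x_\nu y'+H\log^+(1/x_\nu)\big)+O_Q(1).
\]
For $x>0$ and $z\geq0$ we have $1+z\leq(1+xz)\max(1,1/x)$, so $\log(1+z)\leq1+xz+\log^+(1/x)$. Taking $z=y'/H$ shows that the minimum is at least $H\log(1+y'/H)-H$. For large $m$, division by $k$ gives the result.
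\end{proof}

\subsection{Derivatives and multiplicities}
The form $s$ may vanish at the point under study. The next two lemmas allow us to use a Taylor coefficient instead.

\begin{lem}\label{disc}
Let $\phi$ be defined over $\BC_v$, and put
\[
\eta_v=2\log^+|1/(tN)|_v+q^r\big(2y_v(\phi)+\log^+|t|_v\big).
\]
Let $\phi^\epsilon$ have coefficients $g_i+\epsilon_i$, where $\epsilon$ runs over the polydisc $\log|\epsilon_i|_v<w_i\gamma_v(\phi)-\eta_v$. Every point of $Y$ above $\phi$ extends to an analytic section of $Y\to U$ over this polydisc. Along it, $\gamma_v(\phi^\epsilon)$ is constant. If $v$ is infinite, then $\gamma_v(\phi')$ and $y_v(\phi')$ vary by at most $c_0$.
\end{lem}

\begin{proof}
Rescale so that $\gamma_v(\phi)=0$. Then $|\epsilon_i|<1$ and $|\epsilon_r|<|g_r|$, so $\phi^\epsilon$ has rank $r$ and $\gamma_v(\phi^\epsilon)=0$. Put $B=2y_v(\phi)+\log^+|t|$ and $\mu=\log^+|1/(tN)|$. If $\log|z|>B$, then $|g_rz^{q^r}|$ exceeds $|z|$ and the other terms of $\phi_t(z)$. So torsion points satisfy $\log|\alpha|\leq B$.

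Let $\Theta$ be the companion matrix of $tN$ over $\BF_q$. The map $\alpha\mapsto\mathbf x=(\phi_{t^i}(\alpha))_{0\leq i\leq\deg N}$ identifies $\phi[tN]$ with the set of solutions of $\phi_t(\mathbf x)=\Theta\mathbf x$. The vector $\mathbf x+\xi$ solves the corresponding equation for $\phi^\epsilon$ if and only if
\[
\xi=(\Theta-t)^{-1}\Big(\sum_{i=1}^r(g_i+\epsilon_i)\xi^{q^i}+\sum_{i=1}^r\epsilon_i\mathbf x^{q^i}\Big),
\]
with powers taken coordinatewise. The matrix $(\Theta-t)^{-1}$ has norm at most $q^\mu$. For rational $\kappa>0$, work in the Tate algebra of the polydisc $\log|\epsilon_i|\leq-\eta_v-\kappa$. As $\eta_v=2\mu+q^rB$, the right side maps the ball $\log\|\xi\|\leq-\mu-\kappa$ to itself. Its Lipschitz constant is at most $q^{\mu-(q-1)(\mu+\kappa)}<1$.

So each $\alpha\in\phi[tN]$ extends to an analytic root $\alpha(\epsilon)$ of $\phi^\epsilon_{tN}$. These are all the roots, and evaluation at $0$ is an isomorphism of $A$-modules. This gives the section.

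A non-zero $\alpha(\epsilon)$ divides $tN$ in the Tate algebra. It is thus a unit, and has constant absolute value. The roots of $\phi_t'$ are values of $f$ on $\phi[tN]$. Up to sign, they are quotients of products of elements of $\phi[tN]$, so they too have constant absolute value. For infinite $v$, it follows that $a_1'$ and $|g_r'|$ are constant, and Part 2 of Lemma \ref{infinite} finishes the proof.
\end{proof}

The following argument is the Frobenius trick of Hochster and Huneke \cite{HH}.

\begin{lem}\label{mult}
If a non-zero homogeneous $Z\in S$ vanishes to order $m$ at $\phi\in U(\bar F)$, then $m\,\delta(\phi)\leq rp\wt(Z)$.
\end{lem}

\begin{proof}
Assume $m\geq1$. Let $b$ be the largest power of $p$ with $r(b-1)<m$, so that $m<rpb$. Write $Z=\sum_{0\leq\nu_i<b}g^\nu Z_\nu^b$, with $Z_\nu$ homogeneous of weight at most $\wt(Z)/b$ over the perfect closure of $F$. Modulo the ideal $(\epsilon_1^b,\ldots,\epsilon_r^b)$,
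\[
0\equiv Z(\phi^\epsilon)\equiv\sum_\nu\big(g(\phi)+\epsilon\big)^\nu Z_\nu(\phi)^b .
\]
The $(g(\phi)+\epsilon)^\nu$ form a basis modulo this ideal. So all the $Z_\nu$ vanish at $\phi$, and $\delta(\phi)\leq\wt(Z)/b$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, Parts 2 and 3}
Let $H\geq4$, and put
\[
h=h_G(\phi),\qquad J=\sum_{v\mid\infty}d_v\log\big(1+y_v(\phi')/H\big).
\]
Since $1+c_1y\leq qH(1+y/H)$, inequality (\ref{basic}) gives
\begin{equation}\label{DJ}
\Delta\leq\sum_{v\mid\infty}d_v(\rho_v-n)\leq\frac{r-1}r(\log H+J)+C .
\end{equation}

Take $s$ and $k$ from Proposition \ref{aux}. Let $m\geq0$ be the order of $s$ at the point $(\phi,\ker f)$. Let $s_\nu\in\bar F^*$ be a coefficient of total degree $m$ in the Taylor series of $s$ in the coordinates $\epsilon$. Cauchy's inequality on the polydisc of Lemma \ref{disc} bounds
\[
\log|s_\nu|_v+\Big(\sum_i\nu_iw_i\Big)\gamma_v(\phi)-m\eta_v
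\]
by $k\gamma_v(\phi)$ if $v$ is finite. If $v$ is infinite, it bounds the same quantity by
\[
k\Big(\gamma_v(\phi)+\rho_v-n-\frac H2\log\big(1+y_v(\phi')/H\big)+CH\Big).
\]
We have $\sum_vd_v\eta_v=2(1+\deg N)+q^r(2h+1)$. Summing over $v$, and using the product formula, $h\geq0$ and (\ref{DJ}), we find
\begin{equation}\label{Jbound}
\frac H4J\leq\Big(\frac H2-1\Big)J\leq h+CH+C\,\frac mk\,(1+h+\deg N).
\end{equation}

The norm of $s$ from $R$ to $S$ is non-zero of weight $k\psi$. It vanishes to order at least $m\psi/I$ at $\phi$, because $s$ has order $m$ at each conjugate of $\ker f$. Lemma \ref{mult} gives $m/k\leq rpI/\delta(\phi)$.

If $I\leq\delta(\phi)$, choose $H=4\big(1+h+(I/\delta(\phi))\deg N\big)$. Then $J\leq C$ by (\ref{Jbound}), and (\ref{DJ}) gives Part 2. If $I>\delta(\phi)$, then Part 2 follows from Part 1 and (\ref{old1}).

For Part 3, let $Z_Q$ be the product of the norms of the forms $s$ attached to $H=4,5,\ldots,4+\deg N$. If $h>\deg N$, the claim follows from Part 2. Otherwise take $H=4+\lceil h\rceil$. Since $Z_Q(\phi)\neq0$ we have $m=0$, so again $J\leq C$, and (\ref{DJ}) concludes the proof. \qed

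\section{Optimality}\label{sec:opt}

Let $Q$ be as in Theorem \ref{sharp}. Let $P$ be a finite place and suppose $\gamma_P(\phi)=0$. We call $\phi$ \emph{ordinary} if the coefficient of $X^{|P|}$ in $\phi_P$ is a unit. This holds if $\phi$ reduces to the Carlitz module. Hence it also holds if the residues of the $g_i$ are algebraically independent.

\begin{lem}\label{ord}
Let $\phi$ be ordinary at $P$. Then every non-zero torsion point has $\log|\alpha|_P\geq-\deg P/(|P|-1)$. Among the submodules of type $Q$, the proportion containing a point with $0<|\alpha|_P<1$ is at most $1/|P|$.
\end{lem}

\begin{proof}
For $i<\deg P$, the coefficient of $X^{q^i}$ in $\phi_P$ is divisible by $P$ in $A[g_1,\ldots,g_r]$. By the Newton polygon, the points of $\phi[P]$ with $|\alpha|_P<1$ form an $A/P$-line, and its non-zero points have $\log|\alpha|_P=-\deg P/(|P|-1)$.

A torsion point with $0<|\alpha|_P<1$ has a multiple of prime order whose absolute value is no larger. As in Lemma \ref{finite}, this order must be $P$, so the multiple lies on the line. Finally, $Q[P]$ has dimension at most $r-1$. So the proportion of submodules of type $Q$ containing a given line is at most $(|P|^{r-1}-1)/(|P|^r-1)$.
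\end{proof}

\subsection{Proof of Theorem \ref{sharp}, Part 1}
We use the following case of a theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}. Let $Y/F$ be smooth and geometrically irreducible. For finitely many places $v$, let $\Omega_v\subset Y(F_v^{\mathrm{sep}})$ be non-empty, open and Galois stable. Then some point of $Y(F^{\mathrm{sep}})$ has all its $v$-adic conjugates in $\Omega_v$, for each of these places.

Take $\Omega_\infty=\{\rho=\deg N+c_0\}$, and $\Omega_P=\{\rho=0\}$ for $P\mid N$. These sets are open and Galois stable. Since $\rho_v=0$ at all other places, it suffices to show that they are non-empty. By density we may look for points over $\BC_v$. For $\Omega_P$, apply Lemmas \ref{finite} and \ref{ord}.

For $\Omega_\infty$, write $\BF_{q^r}=\BF_q(\zeta)$ and take
\[
\Lambda=\bigoplus_{i=1}^rA\zeta^{i-1},\qquad\Lambda'=\bigoplus_{i=1}^rA\zeta^{i-1}/N_i .
\]
As $\phi$ commutes with $\BF_{q^r}$, we have $g_1=\cdots=g_{r-1}=0$. So (\ref{first}) gives $\gamma(\phi)=1+1/w_r$.

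Let $b\leq r-1$ be the number of indices with $N_i=N$, and let $E$ be the $\BF_q$-span of $1,\zeta,\ldots,\zeta^{b-1}$. The smallest non-zero roots $\alpha$ of $\phi_t'$ are the values of the exponential at $c/(tN)$ for $0\neq c\in E$, and $tN\alpha$ reduces to $c$. Hence $N\phi'_t(X/(tN))$ reduces to
\[
X\prod_{0\neq c\in E}(1-X/c)=\sum_{i=0}^bu_iX^{q^i}.
\]
If $u_1$ were zero, evaluation at $1,\zeta,\ldots,\zeta^{b-1}$ would give a Vandermonde system for the other $b$ coefficients, with distinct nodes $\zeta^{q^i}$. This would contradict $u_0=1$. Thus $\log|g_1'|=q+(q-1)\deg N$. By Lemma \ref{infinite} we get $\gamma(\phi')=\deg N+1+1/w_1$, as required. \qed

\subsection{Metrics and measures}
Let $X=\mathrm{Proj}\,R$. It is a geometrically irreducible projective variety of dimension $r-1$. Let $d_X$ be the degree of its ample $\BQ$-line bundle $\mathcal O(1)$. By a \emph{metric} at a place $v$ of $F$ we mean a function
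\[
\mm=\max_j\Big(\frac{\log|s_j|_v}{\wt s_j}+\theta_j\Big),
\]
where $\theta_j\in\BQ$ and the $s_j$ are finitely many forms of positive weight with no common zero on $X$. This is a semipositive model metric on $\mathcal O(1)$. The difference of two metrics is a function on the Berkovich space $X_v^{\mathrm{an}}$.

Let $\mu_\mm$ be the Chambert-Loir measure of $\mm$, normalized to have mass $1$; see \cite{CL} and \cite[\S3]{Gub}. It is a finite combination of the points attached to the components of the special fibre of a normal model defining $\mm$. Each component is weighted by its multiplicity times its degree. We use four standard properties.

\begin{enumerate}
\item[(M1)] Suppose all $\theta_j=0$, and represent a point of the support of $\mu_\mm$ so that $\mm=0$. Then the residues of the $s_j$ define a weighted projective point of transcendence degree $r-1$ over $\BF_q$. Indeed, otherwise the component would have degree zero.

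\item[(M2)] Let $\mm=\max_i(\log|g_i|_v/w_i+\theta_i)$. Then $\mu_\mm$ is obtained by taking $\phi$ at the Gauss point with $\log|g_i|_v=-w_i\theta_i$, and choosing uniformly one of the $\psi$ points of $Y$ above it. The same holds for $\phi'$. This is the projection formula.

\item[(M3)] We have $\mu_{\max(\ma,\mb)}=\mu_\mb$ on the set $\{\mb>\ma\}$. To see this, use a model on which $(\ma-\mb)^+$ and $(\mb-\ma)^+$ define disjoint vertical divisors.

\item[(M4)] A family $(\mm_v)$ with $\mm_v=\gamma_v(\phi)$ for almost all $v$ defines a $\BQ$-line bundle $\CN$, nef on fibres, on a projective model $\CX\to\BP^1_{\BF_q}$ of $X$. Let $\CF$ be the class of a fibre of degree one. The height $\sum d_v\mm_v$ of a point with closure $\Gamma$ is $\CN\cdot\Gamma/\CF\cdot\Gamma$. If $\CN_1,\CN_2$ come from families $(\mm_v^1),(\mm^2_v)$, then on a common model
\[
(\CN_1-\CN_2)\cdot\CN^{r-1}=d_X\sum_v\int(\mm^1_v-\mm^2_v)\,d\mu_{\mm_v}.
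\]
\end{enumerate}

Let $u\geq1$ be an integer. At a finite place we choose the metric
\[
\mm_v=\max\Big\{\gamma_v(\phi),\ \max_{i\geq1}\frac{\log|f_i|_v}{w_i}\Big\}=\max\Big\{\gamma_v(\phi),\ \max_{0\neq\alpha\in\ker f}\log|1/\alpha|_v\Big\}.
\]
It equals $\gamma_v(\phi)$ if $v\nmid N$. At infinity we choose $\mm_\infty=\max(\ma,\mb)$, where
\[
\ma=\gamma_\infty(\phi),\qquad\mb=\max\Big\{\frac{\log|g_1'|}{w_1},\ u+\max_{i\geq2}\frac{\log|g_i'|}{w_i}\Big\}-n+u .
\]
Note that
\begin{equation}\label{ab}
\rho_\infty-n+u\leq\mb-\ma\leq\rho_\infty-n+2u .
\end{equation}

\begin{lem}\label{mufin}
If $v$ is finite, then $\rho_v=0$ on the support of $\mu_{\mm_v}$.
\end{lem}

\begin{proof}
Let $v$ correspond to $P$. If $\rho_v\neq0$ at a point of the support, Lemma \ref{finite} allows us to rescale so that $\mm_v=0>\gamma_v(\phi)$. Then the $g_i$ reduce to $0$, and all non-zero $\alpha\in\ker f$ have $|\alpha|_v\geq1$. Reduction embeds the submodule $\{\alpha\in\ker f:|\alpha|_v\leq1\}$ in the residue field as an $A/P$-subspace. Its dimension is at most $r-1$, since $Q$ has $r-1$ generators.

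This subspace is the set of roots of the reduction of $f$. The weighted projective point given by the residues of the $f_i$ thus depends only on the ratios of the elements of a basis. It has transcendence degree at most $r-2$, contrary to (M1).
\end{proof}

\begin{lem}\label{muinf}
Put $B=\min\{\deg N-\ell(N),\ n+\frac{r-1}r\log u\}$. Then $\int\rho_\infty\,d\mu_{\mm_\infty}\geq B-C$.
\end{lem}

\begin{proof}
Write $\rho=\rho_\infty$. We first show that
\begin{equation}\label{mub}
\int(B-\rho)^+\,d\mu_\mb\leq C .
\end{equation}
By (M2), after rescaling we have $|g_1'|=1$ and $\log|g_i'|=-w_iu$ for $i\geq2$, and $\Lambda$ is a uniformly chosen sublattice of $\Lambda'$ with quotient $Q$. The Newton polygon of $\phi'_t$ shows $q-1$ roots with $\log|\alpha|=1/(q-1)$ and $q^r-q$ roots with $\log|\alpha|=w_ru/(q^r-q)>u$. By Lemma \ref{infinite}, we have $a_2'=\cdots=a_r'=a_1'+k$ with $\beta(k)\geq u-1/(q-1)$. So $k\geq\log u-1$ by (\ref{beta}).

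Now $a_1-a_1'=\min(\deg o(\omega_1'),\Xi)$, where $\Xi$ is the minimum of $\log|o(\lambda)\lambda|-a_1'$ over primitive $\lambda\notin A\omega_1'$. Case (b) of Lemma \ref{random} gives
\[
\Prob\Big(\Xi\leq n+\frac{r-1}rk-z\Big)\leq q^{r(1-z)},
\]
so $\BE(B-\Xi)^+\leq C$.

Next, $o(\omega_1')$ has the law of the order in $\prod A/N_i$ of a uniform unimodular vector $(x_1,\ldots,x_r)\in(A/N)^r$. This order has degree at least $\deg N-W$, where
\[
W=\deg\gcd(x_1,N)=\sum_{P\mid N}W_P\deg P .
\]
The $W_P$ are independent and satisfy $\Prob(W_P\geq i)\leq|P|^{-i}$. Therefore
\[
\BE W^2\leq C\ell(N)+C\Big(\sum_{P\mid N}\frac{\deg P}{|P|}\Big)^2\leq C\ell(N).
\]
For the last step, expand the square and use $\sum_{\deg P'\leq\deg P}\deg P'/|P'|\leq\deg P$. It follows that $\BE(W-\ell(N))^+\leq\BE W^2/\ell(N)\leq C$. With (\ref{rho}), this proves (\ref{mub}).

We have $n\leq\frac{r-1}r\deg N$. Also $\ell(N)\leq\frac1r\deg N+C$, since $\deg P/|P|\leq1/r$ for all but finitely many $P$. So $B\geq n-C$. By (\ref{ab}), (\ref{mub}) and Markov's inequality,
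\[
\mu_\mb\{\mb\leq\ma\}\leq\mu_\mb\{\rho\leq n-u\}\leq C/u .
\]
By (M3), the probability measures $\mu_{\mm_\infty}$ and $\mu_\mb$ agree on $\{\mb>\ma\}$. Hence also $\mu_{\mm_\infty}\{\mb\leq\ma\}\leq C/u$.

It remains to bound $\rho$ on this part of the support. Where $\mb=\ma$, (\ref{ab}) gives $\rho\geq n-2u$. Where $\mb<\ma$, the point lies in the support of $\mu_\ma$ by (M3), so we may take all $|g_i|=1$. Then all non-zero roots of $\phi_t$ have the same size, so $\sigma=0$ and $\rho\geq n-c_0$. In both cases $B-\rho\leq3u$. Thus
\[
\int(B-\rho)\,d\mu_{\mm_\infty}\leq C+3u\cdot C/u . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sharp}, Part 2}
Let $\CM$, $\CM'$ and $\CN$ be the bundles attached to the families $(\gamma_v(\phi))$, $(\gamma_v(\phi'))$ and $(\mm_v)$ on a common model $\CX$, which has dimension $r$. The bundle $\CM$ is pulled back from a weighted projective space of dimension $r-1$ over $\BF_q$. So it is nef and $\CM^r=0$. The bundle $\CN$ is nef on fibres, and $\CN-\CM$ is effective and vertical. So $\CN$ is nef as well. By (M4) and Lemmas \ref{mufin} and \ref{muinf},
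\begin{equation}\label{gain}
(\CM'-\CM)\cdot\CN^{r-1}\geq d_X(B-C).
\end{equation}

Put $\tau_i=\CN^i\cdot\CM^{r-i}$, so that $\tau_0=0$. We compute $\tau_1=(\CN-\CM)\cdot\CM^{r-1}$ by (M4) and (M2). The infinite place is controlled by (\ref{ab}) and (\ref{tail}), and the finite places by Lemma \ref{ord}. This gives
\[
\frac{\tau_1}{d_X}\leq2u+C+\sum_P\frac{\deg P}{|P|(|P|-1)}\leq Cu .
\]
The Khovanskii--Teissier inequalities, valid in any characteristic, state that the mixed intersection numbers of two nef classes form a log-concave sequence \cite[\S1.6]{Laz}. For $\CN+\lambda\CF$ and $\CM+\lambda\CF$, these numbers are $\tau_i+r\lambda d_X$. Letting $\lambda\to\infty$ shows that $(\tau_i)$ is concave. Hence, for some $c_2=c_2(q,r)$,
\begin{equation}\label{cost}
\CM\cdot\CN^{r-1}=\tau_{r-1}\leq(r-1)\tau_1\leq c_2u\,d_X .
\end{equation}

Take $u=\lfloor H/(c_2+1)\rfloor\geq1$. Let $\mathcal A$ be ample on $\CX$ and let $\varepsilon>0$ be rational. By Bertini's theorem over $\bar\BF_q$, a positive multiple of $(\CN+\varepsilon\mathcal A)^{r-1}$ is the class of an irreducible curve $\Gamma$ not contained in the closure of $\{g_rZ=0\}$. As $\CF\cdot\Gamma>0$, this curve gives an isogeny over $\bar F$ with kernel of type $Q$ and $Z(\phi)\neq0$. Its heights are
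\[
h_G(\phi)=\frac{\CM\cdot\Gamma}{\CF\cdot\Gamma},\qquad h_G(\phi')=\frac{\CM'\cdot\Gamma}{\CF\cdot\Gamma}.
\]
As $\varepsilon\to0$, they tend to $\CM\cdot\CN^{r-1}/d_X$ and $\CM'\cdot\CN^{r-1}/d_X$. For small $\varepsilon$, (\ref{cost}) and (\ref{gain}) therefore give $h_G(\phi)\leq H$ and $h_G(\phi')-h_G(\phi)\geq B-C$. Since $\log u\geq\log H-C$, the theorem follows. \qed

\end{document}
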